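# Monotonicity in Speed of Queues in a Mobile Poisson Field, and Its Failure in Reversible Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mobility leaves the one-time distribution of the interference in a Poisson network unchanged, but it alters the correlation over time, and with it the backlog of a wireless queue. Whether every increase in speed lowers the backlog is an instance of Ross's second conjecture, which is false for general random environments. We prove that it holds for mobile Poisson fields. For arbitrary i.i.d. trajectories, arbitrary fading and any quasi-concave path gain, the interference process decreases in the supermodular order as the displacements are scaled up. Hence the workload decreases in the increasing convex order between any two speeds, and the local delay decreases stochastically. Ross's conjecture follows, at every load and for general service times, for inputs modulated by a Poisson shot noise with unimodal pulses. We also show that reversibility of the environment cannot replace the geometry. Speeding up a finite birth–death chain by the factor $9/8$ can multiply the mean backlog of a slotted queue, or the mean wait in a modulated $M/D/k$ queue, by an arbitrarily large number.

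## I. Introduction

A link surrounded by slowly moving interferers goes through long periods of poor service, during which its queue builds up. If the interferers move faster, these periods become shorter while the mean service rate stays the same. One therefore expects the backlog to fall with the speed. The backlog, however, depends on the joint law of the interference at all past times, so a comparison of correlation coefficients does not decide the matter.

### A. Related Work and Motivation

Ross [1] made two conjectures about a single-server queue whose Poisson input has a stationary random intensity. The first, proved by Rolski [2], says that a constant intensity gives the smallest mean delay. The second says that the mean delay decreases as the intensity process is run faster.

The second conjecture has been proved under monotonicity assumptions on the environment [3]–[5]. In particular, it holds when the environment is a Markov chain that is stochastically monotone in both time directions [4]; see also the account in [6]. Shmalo [7] recently gave finite-state counterexamples to the general statement. He also showed that reversible chains satisfy it to second order in light traffic, and left their behavior at general loads undecided.

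For Poisson networks, the temporal correlation of the interference was computed in [8] for static nodes and in [9] for mobile nodes. The closest work to ours is that of Ramesan and Baccelli [10]. They found the stability condition of a queue among moving interferers, and gave an increasing convex comparison of workloads based on a convex ordering of sample means. That ordering of sample means holds for every stationary sequence when one sample size divides the other, which corresponds to an integer speed ratio. Theorem 3 below shows that it can fail for other ratios, even for reversible Markov chains. A result for all speeds must therefore use the spatial structure.

The geometric inequality we need belongs to the circle of the Kneser–Poulsen problem. Rehder [11] showed that the volume of a union of translates of a convex set grows when the translation vectors are dilated. Csikós [12] expressed the derivative of the volume of unions and intersections of balls as a sum over pairs of centers; see also [13], and [14] for entropy versions. Our Lemma 1 is a formula of this pairwise type. The passage from one summand to a Poisson sum is a standard device in stochastic comparison [15], [16].

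### B. Contributions and Outcomes

*Ordering of the interference.* Theorem 1 shows that all finite-dimensional laws of the interference decrease in the supermodular order as the speed grows. No Markov property, isotropy or stationarity is assumed.

*Queueing performance at all speeds.* Theorem 2 orders the workloads at any two speeds, for any arrival process independent of the interferers. Corollary 1 does the same for the local delay. Corollary 2 proves Ross's second conjecture for self-similar mobility, which includes Poisson shot noise with random unimodal pulses. Such intensities are in general neither Markov nor reversible.

*Failure in reversible environments.* Theorem 3 shows that the time averages of a stationary reversible chain need not decrease in the convex order. It also shows that faster reversible modulation can increase the mean backlog by any factor, in a slotted queue and in a many-server queue. It does not decide the reversible case of the continuous-time single-server model in [7].

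## II. System Model

The receiver is at the origin of $\mathbb R^d$. The reference positions $x_i$ of the interferers form a Poisson point process $\Phi$ of constant density $\lambda$. The points carry i.i.d. marks $(Z_i,h_i,\ell_i)$, where

- $Z_i(t)\in\mathbb R^d$ is a trajectory;
- $h_i(t)\ge0$ accounts for power, fading and medium access;
- $\ell_i:\mathbb R^d\to[0,\infty]$ is the path gain.

The three components of a mark may depend on each other. All random functions are jointly measurable.

Our only structural assumption is that each $\ell_i$ is *quasi-concave*: the set $\{\ell_i>r\}$ is convex for every $r$. This holds for every nonincreasing function of the distance, including $\|y\|^{-\alpha}$. For $d=1$ it holds for every unimodal function.

At speed $v\ge0$, interferer $i$ is at $x_i+vZ_i(t)$ at time $t$. The interference is

$$I_v(t)=\sum_i h_i(t)\,\ell_i\big(x_i+vZ_i(t)\big).\tag{1}$$

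By the displacement theorem, the law of $I_v(t)$ does not depend on $v$. We assume that $I_v(t)$ is almost surely finite for each $t$.

The model covers straight-line motion with any velocity law, Brownian and stable motion, and piecewise linear motion whose leg durations do not change with $v$. A receiver following a deterministic path at the same speed parameter is covered by subtracting that path from every $Z_i$.

The queue is served at rate

$$R_v(t)=\rho\big(S(t),I_v(t)\big)\ge0 .$$

Here $S$ describes the desired link, and $\rho$ is measurable and nonincreasing in its second argument. An example is $\rho(s,x)=\log(1+s/(\sigma^2+x))$. Let $A(t)$ be the work arriving in $(-t,0]$. We assume that $(A,S)$ is independent of the marked process, and that $\mathbb EA(t)$ and $\int_{-t}^0\mathbb ER_v(s)\,ds$ are finite. The workload at time zero is

$$W_v=\sup_{t\in\mathcal T}\Big(A(t)-\int_{-t}^0R_v(s)\,ds\Big)\in[0,\infty],\tag{2}$$

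where $\mathcal T\subset[0,\infty)$ is countable and contains $0$. The nonnegative integers give the slotted queue, and the nonnegative rationals give the continuous-time queue. For a stationary, ergodic and stable system, (2) is Loynes' formula for the steady-state workload.

*Notation:* A function $\varphi:\mathbb R^n\to\mathbb R$ is supermodular if

$$\varphi(x\vee y)+\varphi(x\wedge y)\ge\varphi(x)+\varphi(y).$$

For smooth $\varphi$, this means $\partial_j\partial_k\varphi\ge0$ for $j\ne k$. We write $X\le_{\rm sm}Y$ if $\mathbb E\varphi(X)\le\mathbb E\varphi(Y)$ for all supermodular $\varphi$ for which both expectations exist. The orders $\le_{\rm cx}$ and $\le_{\rm icx}$ are defined likewise by convex and by nondecreasing convex functions.

We use the known fact that $\le_{\rm sm}$ need only be checked on bounded continuous supermodular functions [17], [18, Sec. 3.9]. By mollification, bounded smooth ones suffice. The order is preserved by coordinatewise maps that are all nondecreasing or all nonincreasing, since composition with such maps preserves supermodularity.

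## III. Ordering of the Interference

We first treat one interferer whose position is integrated over space, and then sum over the Poisson process.

### A. A Single Interferer

**Lemma 1.** *Let $G:\mathbb R^d\to\mathbb R$ be smooth and convex, with $G(y)\to\infty$ as $\|y\|\to\infty$. Let $F:\mathbb R^n\to\mathbb R$ be smooth and supermodular, and suppose that, for some $r_0$, $F(r)=0$ whenever $\min_jr_j\ge r_0$. Then, for any $z_1,\dots,z_n\in\mathbb R^d$,*

$$J(v)=\int_{\mathbb R^d}F\big(G(y+vz_1),\dots,G(y+vz_n)\big)\,dy$$

*is nonincreasing on $[0,\infty)$.*

*Proof:* Define

$$H(r)=\int_0^\infty F(r_1+s,\dots,r_n+s)\,ds .$$

The function $H$ is smooth and supermodular, and vanishes when $\min_jr_j\ge r_0$. With subscripts on $F$ and $H$ denoting partial derivatives, we have $\sum_kH_k=-F$. Hence $F_j=-\sum_kH_{jk}$.

Below, these derivatives are evaluated at $(G(y+vz_1),\dots,G(y+vz_n))$. Put $g_j=\nabla G(y+vz_j)$. As a function of $y$, $H_j$ is smooth with compact support, so its gradient integrates to zero:

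$$\sum_k\int H_{jk}\,g_k\,dy=0 .$$

It follows that

$$\int F_j\,g_j\,dy=-\sum_k\int H_{jk}\,(g_j-g_k)\,dy .$$

Take the inner product with $z_j$, sum over $j$, and use $H_{jk}=H_{kj}$. This gives

$$J'(v)=-\sum_{j<k}\int H_{jk}\,\langle z_j-z_k,\;g_j-g_k\rangle\,dy.\tag{3}$$

The gradient of a convex function is monotone, so $\langle vz_j-vz_k,\,g_j-g_k\rangle\ge0$. Since $H_{jk}\ge0$ for $j\neq k$, we obtain $J'(v)\le0$ for $v>0$. ∎

The smoothness assumption on the gain can be removed.

**Lemma 2.** *Let $\ell\ge0$ be quasi-concave and bounded, with bounded support, and let $\varphi$ be smooth and supermodular. Then*

$$J_\ell(v)=\int_{\mathbb R^d}\Big[\varphi\big(\ell(y+vz_1),\dots,\ell(y+vz_n)\big)-\varphi(0)\Big]dy$$

*is nonincreasing on $[0,\infty)$.*

*Proof:* See Appendix A. ∎

When $\ell$ is an indicator and $\varphi(x)=\prod_j(1-x_j)$, Lemma 2 reduces to Rehder's theorem [11].

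### B. The Poisson Field

**Theorem 1.** *For all $0\le v\le w$ and all times $t_1,\dots,t_n$,*

$$\big(I_w(t_1),\dots,I_w(t_n)\big)\le_{\rm sm}\big(I_v(t_1),\dots,I_v(t_n)\big).$$

*Proof:* Let $\varphi$ be bounded, smooth and supermodular, and fix $K<\infty$. Discard the interferers with $\max_j\|Z_i(t_j)\|>K$. Replace each remaining gain by

$$\ell_i^K(y)=\min\{\ell_i(y),K\}\,\mathbf 1\{\|y\|\le K\},$$

which is again quasi-concave.

At both speeds, only points $x_i$ in the ball $\mathcal B$ of radius $K+wK$ now contribute. Condition on the number of such points and on their marks. Their positions are then independent and uniform on $\mathcal B$. At speed $u\in\{v,w\}$, point $i$ contributes the vector

$$\xi_i^u=\big(h_i(t_j)\,\ell_i^K(x_i+uZ_i(t_j))\big)_{j\le n}.$$

For any $b\in\mathbb R^n$, the map

$$r\mapsto\varphi\big(b_1+h_i(t_1)r_1,\dots,b_n+h_i(t_n)r_n\big)$$

is smooth and supermodular. Lemma 2 therefore gives

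$$\mathbb E\varphi(b+\xi_i^w)\le\mathbb E\varphi(b+\xi_i^v).$$

Change the speed of one point at a time, each time conditioning on the sum $b$ of the other contributions. This yields $\mathbb E\varphi(\sum_i\xi_i^w)\le\mathbb E\varphi(\sum_i\xi_i^v)$.

Now average over the number of points and their marks, and let $K\to\infty$. The truncated sums increase to (1), so bounded convergence completes the proof. ∎

**Remark 1 (Role of the gain).** Quasi-concavity cannot simply be dropped. Take $d=1$, $Z_i(t)=t$, $h_i=1$, and let every $\ell_i$ be the indicator of $[0,1]\cup[10,11]$. The covariance of $I_v(0)$ and $I_v(1)$ is $0$ at $v=5$ and $\lambda$ at $v=10$.

## IV. Applications

### A. Workload and Local Delay

**Theorem 2.** *For all $0\le v\le w$,*

$$W_w\le_{\rm icx}W_v .$$

*In particular, $\mathbb EW_v^p$ for $p\ge1$ and $\mathbb Ee^{\theta W_v}$ for $\theta>0$ are nonincreasing in $v$. Moreover, for every $t>0$,*

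$$\int_{-t}^0R_w(s)\,ds\le_{\rm cx}\int_{-t}^0R_v(s)\,ds .\tag{4}$$

*Proof:* See Appendix B. ∎

The local delay $D_v$ is the first slot $j\ge1$ in which $S(j)\ge\theta(\sigma^2+I_v(j))$, where $\theta>0$ is the decoding threshold and $\sigma^2$ is the noise power.

**Corollary 1.** *For all $0\le v\le w$ and all $n$, $\mathbb P(D_w>n)\le\mathbb P(D_v>n)$.*

*Proof:* Given $S$, the indicator of $\{D_v>n\}$ is a product of nonnegative nondecreasing functions of $I_v(1),\dots,I_v(n)$, one for each coordinate. Such a product is supermodular, so Theorem 1 applies. ∎

### B. Ross's Second Conjecture

Call the field *self-similar* if $h_i$ is constant in time and, for some $\gamma>0$ and all $c>0$,

$$\big(Z_i(c\,\cdot),h_i,\ell_i\big)\overset{d}{=}\big(c^\gamma Z_i(\cdot),h_i,\ell_i\big).$$

Running time faster is then the same as increasing the speed:

$$I_1(c\,\cdot)\overset d=I_{c^\gamma}(\cdot).\tag{5}$$

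Straight-line motion has this property. So do Brownian, fractional Brownian and strictly stable trajectories independent of $(h_i,\ell_i)$. The choice $d=1$, $Z_i(t)=t$ gives every nonnegative stationary Poisson shot noise with i.i.d. unimodal pulses. One example is the occupancy of an $M/G/\infty$ system.

We consider two queues with Cox input. The first has one unit-rate server and i.i.d. service times of finite mean, independent of the input. The second has $k$ servers and unit service times, and we call it the modulated $M/D/k$ queue.

In the second queue, the customers who leave during $(t,t+1]$ are exactly those in service at time $t$. If $N$ counts arrivals, the number waiting therefore satisfies Crommelin's classical recursion $Q(t+1)=(Q(t)+N(t,t+1]-k)^+$. Its steady-state value is

$$Q=\sup_{j\in\mathbb N_0}\big(N(-j,0]-kj\big).\tag{6}$$

**Corollary 2.** *Let the field be self-similar, and let $a\ge0$ be a monotone function with $\mathbb Ea(I_1(0))<\infty$. Let the input have intensity $a(I_1(ct))$. Then the single-server workload and the queue length (6) are nonincreasing in $c>0$ in the increasing convex order.*

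*Proof:* See Appendix B. ∎

In the stationary, ergodic and stable case, the mean waiting times are ordered as well. For the $M/D/k$ queue this is Little's law. For the single server with service time $\mathsf s$ of finite variance and mean arrival rate $\bar a$, it follows from Brumelle's formula

$$\mathbb E[\text{workload}]=\bar a\,\mathbb E\mathsf s\;\mathbb E[\text{wait}]+\tfrac12\bar a\,\mathbb E\mathsf s^2 .$$

### C. Reversible Environments

A Poisson field of Brownian interferers is a reversible Markov process. A square-integrable function of a stationary reversible process has a nonincreasing autocovariance, which underlies the light-traffic result in [7]. One might therefore suspect that reversibility alone explains Theorem 2 and Corollary 2. It does not.

For a stationary chain $X$ and a function $f\le1$, put

$$W(c)=\sup_{j\in\mathbb N_0}\int_{-j}^0f(X(ct))\,dt .\tag{7}$$

This is the slotted workload (2) with one unit of work per slot and service rate $1-f(X(ct))$.

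**Theorem 3.** *Let $c_1=8/5$ and $c_2=9/5$. For every $M\ge1$ there are a stationary irreducible birth–death chain $X$ on a finite set and a function $f\le1$, with $\mathbb Ef(X(0))<0$, such that the following hold.*

1. *$M\,\mathbb EW(c_1)<\mathbb EW(c_2)<\infty$.*
2. *The time averages $\bar f_t=t^{-1}\int_0^tf(X(s))\,ds$ satisfy $M\,\mathbb E(\bar f_{c_1})^+<\mathbb E(\bar f_{c_2})^+$. Thus they do not decrease in the convex order.*
3. *For some $B>0$ and all large $k$, the modulated $M/D/k$ queue with intensity $k\,(1+f(X(ct))/B)\geq 0$ is stable, and its mean waiting time at $c_2$ exceeds $M$ times that at $c_1$.*

*Proof:* See Appendix C. ∎

In the construction, the chain makes rare excursions that climb and descend at nearly unit speed. A time window gains work near the bottom and near the top of an excursion, and loses work in between. A window that covers almost all of a highest excursion has a net gain, whereas a slightly shorter window does not. Lower excursions are far more frequent, so the rates are chosen to make their timing correspondingly more precise.

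## V. Conclusion

In a Poisson field with quasi-concave gains, scaling up the displacements of the interferers weakens the dependence of the interference in the supermodular order. Workload and local delay are therefore monotone over the whole range of speeds, and Ross's second conjecture holds for the associated self-similar inputs. Reversibility of the environment alone gives no such guarantee.

Two cases are not settled here. One is the mean workload of the continuous-time single-server queue with general service times under arbitrary reversible modulation. The other is a pure time change of trajectories that are not self-similar, such as waypoint motion with fixed leg lengths.

## Appendix

### A. Proof of Lemma 2

The function $\varphi$ is Lipschitz on bounded sets. Hence $J_\ell(v)$ is continuous under $L^1$ convergence of uniformly bounded gains, and the conclusion of the lemma passes to such limits. We use this three times.

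First, $\delta\sum_{j\ge1}\mathbf 1\{\ell>j\delta\}\to\ell$ in $L^1$ as $\delta\to0$. Boundaries of convex sets, and convex sets without interior, are null. We may therefore assume that

$$\ell=\delta\sum_{j=1}^p\mathbf 1_{K_j},$$

where $K_1\subset\dots\subset K_p$ are compact convex sets with nonempty interior. Translating $\ell$ does not change $J_\ell$, so we take $0$ in the interior of $K_1$.

Second, by replacing $K_j$ with $(1+j\varepsilon)K_j$ and letting $\varepsilon\to0$, we may assume that $K_{j-1}$ lies in the interior of $K_j$. Such a finite family consists of sublevel sets of one convex function. This is classical, and we recall a construction.

Let $q_j$ be the Minkowski functional of $K_j$. Put $G_1=q_1$ and $a_1=1$. For $j\ge2$, put

$$a_j=1+\max_{K_j}G_{j-1},\qquad G_j=\max\{G_{j-1},\;a_j+b_j(q_j-1)\}.$$

Here $b_j>0$ is so large that the second entry of the maximum is nonpositive on $K_{j-1}$. This is possible because $\max_{K_{j-1}}q_j<1$.

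Then $G_j\ge G_{j-1}$, with equality on $K_{j-1}$, and $\{G_j\le a_j\}=K_j$. By induction, $G=G_p$ is convex and Lipschitz, tends to infinity, and satisfies $\{G\le a_j\}=K_j$ for all $j$. Thus $\ell=\psi\circ G$ with $\psi(r)=\delta\sum_j\mathbf 1\{r\le a_j\}$.

Third, mollify $G$ and $\psi$ with compactly supported kernels. The function $G^\varepsilon$ is smooth and convex, and converges uniformly to $G$. The function $\psi^\varepsilon$ is smooth and nonincreasing, and vanishes for large arguments. The compositions $\psi^\varepsilon\circ G^\varepsilon$ are uniformly bounded, have a common bounded support, and converge to $\ell$ outside $\bigcup_j\partial K_j$. So they converge in $L^1$.

For these compositions, apply Lemma 1 with $G^\varepsilon$ and

$$F(r)=\varphi\big(\psi^\varepsilon(r_1),\dots,\psi^\varepsilon(r_n)\big)-\varphi(0).$$

This $F$ is supermodular because $\psi^\varepsilon$ is monotone. ∎

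### B. Proofs of Theorem 2 and Corollary 2

The deduction of queueing inequalities from a dependence ordering follows the method of [3]–[5]. We give the details because our processes need not have regular paths.

Fix $0=s_0<s_1<\dots<s_p$ in $\mathcal T$, and put $\Delta_j=s_j-s_{j-1}$. Define

$$\mathcal M(y)=\max_{0\le q\le p}\sum_{j\le q}y_j=\big(y_1+(y_2+\cdots+(y_p)^+\cdots)^+\big)^+ .$$

A nondecreasing convex function of a nondecreasing supermodular function is again nondecreasing and supermodular. Apply this from the innermost bracket outward. It shows that, for constants $\beta_j$ and $b$,

$$\Psi(x)=\big(\mathcal M(y)-b\big)^+,\qquad y_j=\beta_j+\sum_{l=1}^Lx_{jl},$$

is supermodular in the array $(x_{jl})$. It is also Lipschitz in $y$.

Let $U_{jl}$ be uniform on $[-s_j,-s_{j-1}]$, mutually independent and independent of everything else. For Theorem 2, take

$$\beta_j=A(s_j)-A(s_{j-1}),\qquad x^v_{jl}=-\frac{\Delta_j}{L}\,\rho\big(S(U_{jl}),I_v(U_{jl})\big).$$

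Given $A$, $S$ and the $U_{jl}$, each $x^v_{jl}$ is a nondecreasing function of $I_v(U_{jl})$. Theorem 1 gives

$$\mathbb E\Psi(x^w)\le\mathbb E\Psi(x^v).$$

Apply the law of large numbers conditionally on $R_v$. As $L\to\infty$,

$$\sum_lx^v_{jl}\longrightarrow-\int_{-s_j}^{-s_{j-1}}R_v(s)\,ds\quad\text{in }L^1 .$$

Since $b$ is arbitrary, the maxima in (2) over $\{s_0,\dots,s_p\}$ are ordered by $\le_{\rm icx}$. Let these finite sets increase to $\mathcal T$. Monotone convergence gives $W_w\le_{\rm icx}W_v$.

For (4), sample the interval $[-t,0]$ in the same way. Use the function $(\sum_lx_l-b)^+$ with $x_l=(t/L)R_v(U_l)$, which is nonincreasing in the interference. This gives the increasing convex order. The means agree, so the convex order follows.

For Corollary 2, relation (5) lets us work with the intensity $a(I_v(t))$. Let $Y_{jl}$ be independent unit-rate compound Poisson processes whose jumps are service times. Take

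$$\beta_j=-\Delta_j,\qquad x_{jl}^v=Y_{jl}\Big(\frac{\Delta_j}L\,a\big(I_v(U_{jl})\big)\Big).$$

Given the $Y_{jl}$ and $U_{jl}$, these variables are monotone functions of the interference, all in the same direction. So Theorem 1 applies again.

The sums $\sum_lx^v_{jl}$ have the joint law of $Y_j(\Lambda_j^L)$, where the $Y_j$ are independent copies of $Y_{11}$ and

$$\Lambda_j^L=\frac{\Delta_j}L\sum_la\big(I_v(U_{jl})\big)\longrightarrow\Lambda_j=\int_{-s_j}^{-s_{j-1}}a(I_v(s))\,ds\quad\text{in }L^1 .$$

The service times have finite mean, so $Y_j(\Lambda_j^L)\to Y_j(\Lambda_j)$ in $L^1$. The limits have the joint law of the work brought by the Cox input in the $p$ intervals. The proof now ends as before. For (6), use $s_j=j$, unit jumps and $\beta_j=-k$. ∎

### C. Proof of Theorem 3

*1) The chain.* Put $\eta=10^{-4}$ and $\varepsilon=\eta/48$. Fix $T\ge192/\eta^2$ such that $e^T$ is an integer. Let $n\ge1/\varepsilon$ be an integer, to be chosen large, and put $n'=ne^T$.

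The state space is $\{n-1,\dots,n'\}$. Within it, the chain jumps from $i$ to $i+1$ at rate $2Ti$, and from $i$ to $i-1$ at rate $Ti$. It is reversible with $\pi(i)\propto2^i/i$. Hence

$$\pi(m)\le2^{m-n}\pi(n),\qquad m\ge n.\tag{8}$$

The *height* of state $i$ is

$$y(i)=1-T^{-1}\log(i/n),$$

so that $y(n)=1$ and $y(n')=0$. Let

$$g(y)=1-\big(7-56\,|y-\tfrac58|\big)^+ .$$

This function is $56$-Lipschitz and takes values in $[-6,1]$. It equals $1$ outside $[\frac12,\frac34]$, and $\int(1-g)=\frac78$.

Set $f(i)=g(y(i))$ for $n\le i<n'$. Set $f=-B$ at the two end states, where $B\ge6$ is chosen last. Let $\tau$ be the hitting time of the end states, and put $\Gamma(t)=\int_0^tf(X(s))\,ds$.

*2) Descent at unit speed.* Start the chain at $m$, where $n\le m<n'$. Let $\sigma$ be its exit time from $\{m,\dots,n'-1\}$, and put

$$\Delta(u)=y(X(u))-y(m)+u .$$

Let $\theta=\pm\varepsilon m$. For $i\ge m$ we have $|\theta|\ge1$ and $|\theta|+2\le i$. Taylor's formula and the bound $(1-1/i)^{-i}\le4$ give

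$$(1+x)^{-\theta}\le1-\theta x+4\theta^2/i^2,\qquad |x|=1/i .$$

For $m\le i<n'$, the generator therefore maps $i^{-\theta}$ to at most $T(-\theta+12\theta^2/m)\,i^{-\theta}$. Consequently,

$$\exp\Big(\theta T\Delta(u\wedge\sigma)-12T\theta^2(u\wedge\sigma)/m\Big)\tag{9}$$

is a supermartingale. The maximal inequality, used with both signs of $\theta$, yields

$$\mathbb P_m\Big(\sup_{u\le2\wedge\sigma}|\Delta(u)|>\eta\Big)\le2e^{-Tm(\varepsilon\eta-24\varepsilon^2)}=2e^{-Tm\eta^2/96}\le2e^{-2m}.\tag{10}$$

On $\{\sigma>u\}$ we have $\Delta(u)\ge u-1$. For $u\ge3/2$, (9) with $\theta=\varepsilon m$ thus gives

$$\mathbb P_m(\sigma>u)\le e^{-\varepsilon Tm(u-1-12\varepsilon u)}\le e^{-\varepsilon Tmu/4}\le e^{-2mu}.\tag{11}$$

*3) Windows of length $c_1$.* From now on the chain is stationary. Let $t=c_1$. On $\{\tau>t\}$, let $m$ be the smallest state visited in $[0,t]$. Let $s$ and $s'$ be the infimum and supremum of the times in $[0,t]$ spent at $m$, and put $y_*=y(m)\le1$.

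Call the window *regular* if

$$|y(X(u))-y_*+(u-s)|\le\eta\quad\text{for }s\le u\le t,$$

$$|y(X(u))-y_*+(s'-u)|\le\eta\quad\text{for }0\le u<s' .$$

The first condition forces $s'-s\le\eta$. A regular window therefore satisfies

$$\big|y(X(u))-(y_*-|u-s|)\big|\le2\eta,\qquad0\le u\le t.\tag{12}$$

The heights $\alpha=y_*-s$ and $\alpha'=y_*-(t-s)$ are at least $-2\eta$, since all heights in the window are positive. Their sum is $2y_*-t$. It follows that

$$y_*\ge\tfrac45-2\eta>\tfrac34,\qquad\alpha,\alpha'\le\tfrac25+2\eta<\tfrac12 .$$

Both legs of the path $u\mapsto y_*-|u-s|$ thus cross all of $[\frac12,\frac34]$, and

$$\int_0^tg(y_*-|u-s|)\,du=t-\tfrac74 .\tag{13}$$

By (12), $\Gamma(t)$ differs from (13) by at most $224\eta<1/40$. Since $c_1-\frac74=-\frac3{20}$, every regular window has $\Gamma(c_1)<0$.

It remains to bound the probability of an irregular window. The expected number of sojourns at a given interior state $m$ that meet $[0,t]$ is $\pi(m)(1+3Tmt)$. This bounds the probability of visiting $m$. Apply the strong Markov property at the first visit, together with (10), to bound the probability that the first regularity condition fails. By reversibility, the same bound holds for the second. Since $\Gamma(t)\le t\le2$, summing over $m$ gives

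$$\mathbb E\big[\Gamma(c_1)^+;\tau>c_1\big]\le8\sum_{m=n}^{n'-1}\pi(m)(1+6Tm)\,e^{-2m}.\tag{14}$$

*4) Longer windows.* Let $t=jc_1$ with $j\ge2$, and define $m,s,s'$ as above. Either $t-s\ge t/2$ or $s'\ge t/2$. So, forward or backward in time, the chain stays in $\{m,\dots,n'-1\}$ for a time $t/2\ge3/2$ after its first visit to $m$. By (11),

$$\mathbb E\big[\Gamma(t)^+;\tau>t\big]\le2t\sum_{m=n}^{n'-1}\pi(m)(1+3Tmt)\,e^{-mt}.\tag{15}$$

The constant $T$ is fixed. Hence (8), (14) and (15) imply

$$\sum_{j\ge1}\mathbb E\big[\Gamma(jc_1)^+;\tau>jc_1\big]=o(\pi(n)),\qquad n\to\infty.\tag{16}$$

*5) Windows of length $c_2$.* Condition on $X(9/10)=n$. The forward and backward paths from that time are independent copies of the chain started at $n$.

The jump chain moves to the right with probability $2/3$. So each copy hits $n-1$ before $n'$ with probability at most $1/2$. By (10), with probability at least $\frac12-2e^{-2n}\ge\frac13$, a copy avoids this event and also has $|\Delta|\le\eta$ up to time $2\wedge\sigma$. Such a copy cannot reach $n'$ by time $9/10$, since that would give $\Delta\le-1/10$.

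If both copies behave in this way, then $\tau>c_2$, and (12) and (13) hold with $t=c_2$, $s=9/10$ and $y_*=1$. Hence $\Gamma(c_2)\ge\frac1{20}-\frac1{40}$. For every $B$, therefore,

$$\mathbb E\,\Gamma(c_2)^+\ge\pi(n)/360 .\tag{17}$$

*6) Parts 1 and 2.* By reversibility, $W(c)$ has the law of $c^{-1}\sup_j\Gamma(jc)$. For large $B$ the mean of $f$ is negative. Since the chain is finite and irreducible, $\mathbb P(\Gamma(t)>0)$ then decays exponentially in $t$, and $\mathbb EW(c)<\infty$.

The supremum is nonincreasing in $B$. For a fixed large $B$, only finitely many of its terms are positive. Each term with $jc>\tau$ tends to $-\infty$ as $B\to\infty$. Dominated convergence gives

$$\lim_{B\to\infty}\mathbb EW(c_1)\le c_1^{-1}\sum_{j\ge1}\mathbb E\big[\Gamma(jc_1)^+;\tau>jc_1\big].$$

By (16) and (17), we can choose first $n$ and then $B$ so that

$$M\,\mathbb E(\bar f_{c_1})^+\le M\,\mathbb EW(c_1)<\frac{\pi(n)}{360\,c_2}\le\mathbb E(\bar f_{c_2})^+\le\mathbb EW(c_2).$$

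*7) Part 3.* The intensity $k(1+f(X(ct))/B)$ lies in $[0,2k]$. Its mean is below $k$ and does not depend on $c$. Put

$$V_j=\int_{-j}^0f(X(ct))\,dt,\qquad \widetilde N_j=N(-j,0]-kj-kV_j/B .$$

Given $X$, the sequence $\widetilde N_j$ is a compensated Poisson martingale. Jensen's inequality in (6) gives $\mathbb EQ\ge(k/B)\,\mathbb EW(c)$. Conversely, for $\delta>0$,

$$Q\le\frac kB\sup_j\,(V_j+\delta j)+\sup_j\big(\widetilde N_j-k\delta j/B\big).$$

Choose $\vartheta>0$ with $2(e^\vartheta-1-\vartheta)\le\vartheta\delta/B$. Given $X$, the sequence $\exp(\vartheta(\widetilde N_j-k\delta j/B))$ is a supermartingale. The last supremum therefore has mean at most $1/\vartheta$, uniformly in $k$.

Let $k\to\infty$ and then $\delta\to0$. The second limit is justified by dominated convergence, since $f+\delta$ has negative mean for small $\delta$. We obtain

$$\mathbb EQ/k\longrightarrow\mathbb EW(c)/B .$$

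Part 3 now follows from part 1 and Little's law. ∎
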